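# Terms determine comprehension, in every (∞,2)-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coraglia and Emmenegger proved that comprehension categories are biequivalent to generalised categories with families. We prove this equivalence inside every (∞,2)-category with pullbacks and powers by the arrow, and in particular for ∞-categories. It is the restriction of a larger equivalence, in which types need not form a fibration and morphisms need not preserve substitution. We give an exact criterion for terms to determine context extension. We also show that Jacobs's weakening-and-contraction data extend to a homotopy coherent comonad in a contractible space of ways.

## 1. Introduction

### Known results

Hofmann [Hof] identified categories with families with categories with attributes, that is, with discrete comprehension categories. Sattler [Sat] treated this discrete case by comonadicity. Jacobs [Jac, Theorem 9.3.4] identified comprehension categories with weakening-and-contraction comonads.

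The most general comparison I know is that of Coraglia and Emmenegger [CE, Theorem 4.1]. It says that comprehension categories with lax morphisms are biequivalent to generalised categories with families (gcwfs) with loose morphisms, and likewise for pseudo morphisms. It concerns ordinary categories, Grothendieck fibrations, and functors preserving cartesian arrows.

There are three nearby lines of work.

- Ahrens, Lumsdaine and North [ALN] embed many other notions of model into comprehension categories.
- In the split setting, Adjedj, Lennon-Bertrand, Benjamin and Maillard [ALBM] present terms by a discrete opfibration. Gambarte [Gam] studies split structures with an independent sort of terms.
- For ∞-categories, Nguyen and Uemura [NU, §5.1] classify representable maps of right fibrations over a fixed base, using the ∞-category of sections. This is the case in which the types over each context form an ∞-groupoid.

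### What is new

Theorems A–C, stated in §2, strengthen the theorem of [CE] in the following ways, which to my knowledge are new.

1. It holds for ∞-categories with arbitrary cartesian fibrations of types, and internally to any (∞,2)-category with pullbacks and powers by $[1]$.
2. It extends to structures that are not fibrations and to morphisms that do not preserve cartesian arrows. This is new already for ordinary categories.
3. The full-faithfulness part has a necessary and sufficient condition: context extension must be an absolute Kan extension along the typing functor.
4. All higher coherences of a weakening-and-contraction comonad exist and are unique.

The proof in [CE] passes through comonads by checking finitely many equations, which does not suffice for ∞-categories. We use a Kan extension instead, in the spirit of the structure–semantics adjunction [St1], and obtain the comonad afterwards. We do not treat type formers or strict morphisms.

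## 2. Definitions and statements

### Conventions

Fix an (∞,2)-category $\mathbb K$ with pullbacks and powers by $[1]$, both in the enriched sense. It then has comma objects. Examples are $\mathbf{Cat}$, $\mathbf{Cat}_\infty$, indexed ∞-categories, and categories internal to a finitely complete category. In a 2-category, "pullback" means bipullback. Diagrams commute up to specified coherent equivalence, and $\mathbb K^{[n]}$ is the (∞,2)-category of strings of $n$ composable 1-cells.

We argue representably, following [St2]. Write $U_Z=\mathbb K(Z,U)$ for the elements of $U$ *at stage* $Z$, and $U(A,A')$ for mapping spaces in $U_Z$. Write $\mathrm{Nat}(F,G)$ for a space of 2-cells.

Let $u:U\to B$ be a 1-cell. An arrow of $U_Z$ is *cartesian* if its restriction along every $Z'\to Z$ is cartesian for $u_{Z'}$. Pullback squares in $B_Z$ are likewise required to be stable under restriction. We call $u$ a *fibration* if every arrow $\Gamma\to uA$, at every stage, has a cartesian lift. In that case every $u_Z$-cartesian arrow is cartesian, by uniqueness of lifts. In $\mathbf{Cat}$ and $\mathbf{Cat}_\infty$ these are the usual pointwise notions, in their equivalence-invariant form.

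We use the following standard facts (cf. [HTT, §2.4.1]).

- If $g$ is cartesian, then $gf$ is cartesian if and only if $f$ is. A cartesian arrow over an equivalence is an equivalence.
- A square with two parallel cartesian sides, lying over a pullback, is a pullback.
- A conservative map of fibrations over $B$ that preserves cartesian arrows also reflects them. To see this, factor an arrow as a vertical arrow followed by a cartesian one.
- For $L:P\to U$, a 2-cell $\varepsilon:LR\Rightarrow1$ is the counit of an adjunction if $g\mapsto\varepsilon_A\circ Lg$ is an equivalence $P(x,RA)\to U(Lx,A)$ for all $x,A$ at every stage.

### Extension structures and their terms

An **extension structure** $X=(u,\chi)$ consists of 1-cells $u,d:U\to B$ and a 2-cell $\chi:d\Rightarrow u$, with no axioms. In $\mathbf{Cat}$ these are the comprehension structures of [MR]. One reads $\chi_A:dA\to uA$ as the projection $\Gamma.A\to\Gamma$.

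Put $M=B\downarrow d$, with projections $p:M\to B$ and $q:M\to U$, and universal 2-cell $\lambda:p\Rightarrow dq$. Its elements are triples $(\Gamma,A,s:\Gamma\to dA)$, and
$$M\big((\Gamma,A,s),(\Gamma',A',s')\big)\simeq B(\Gamma,\Gamma')\times_{B(\Gamma,dA')}U(A,A').\tag{1}$$
Composition with $\chi$ gives $m:M\to B\downarrow u$.

Let $\mathbb D$ be the (∞,2)-category of pairs $(u:U\to B,\ N\to B\downarrow u)$. Formally, it is the pullback of the two 2-functors $\mathbb K^{[1]}\to\mathbb K$ given by $u\mapsto B\downarrow u$ and by the codomain. Define $\mathrm{Ext}(\mathbb K)\subseteq\mathbb D$ to be the full sub-(∞,2)-category on the pairs $(u,m)$ arising from extension structures.

Lemma 2 shows that its morphisms $X\to X'$ are the expected **lax morphisms**. These consist of $C:B\to B'$ and $H:U\to U'$ with $u'H\simeq Cu$, together with
$$\zeta:Cd\Rightarrow d'H\qquad\text{and}\qquad \chi'H\circ\zeta\simeq C\chi .$$

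Let $i:U\to B\downarrow u$ classify $\mathrm{id}_u$. It is 2-natural in $u$, so pulling back along it defines a 2-functor
$$\Phi:\mathrm{Ext}(\mathbb K)\to\mathbb K^{[2]},\qquad X\longmapsto\big(T\xrightarrow{\ \Sigma\ }U\xrightarrow{\ u\ }B\big),\qquad T=M\times_{B\downarrow u}U .$$
At each stage, the projection $j:T\to M$ is the full inclusion of the triples $(\Gamma,A,s)$ with $\chi_As$ invertible. We call these triples **terms**.

For any composable pair $(\Sigma,u)$, write $\dot u=u\Sigma$. For $\Phi X$ we have $qj\simeq\Sigma$ and $pj\simeq\dot u$, and there is a universal section
$$\tau=\lambda j:\dot u\Rightarrow d\Sigma,\qquad \chi\Sigma\circ\tau\simeq\mathrm{id}.$$

We say that $X$ **has variables** if $\Sigma$ has a right adjoint $\Delta$, with counit $\varepsilon$, and
$$\kappa=d\varepsilon\circ\tau\Delta:\dot u\Delta\Rightarrow d$$
is invertible. This says that the generic term of $A$ lives in the context $\Gamma.A$.

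An arrow $f$ of $U_Z$ is **good** if it is cartesian and the naturality square of $\chi$ at $f$ is a pullback.

A **term adjunction** is a pair $T\xrightarrow{\Sigma}U\xrightarrow{u}B$ such that $\Sigma$ has a right adjoint $\Delta$ and:

- **(U)** the unit $\eta$ is $\dot u$-cartesian;
- **(I)** at every stage, each $s:\Gamma\to\dot u\Delta A$ with $u\varepsilon_A\circ s$ invertible lifts to an arrow $t\to\Delta A$ whose transpose $\Sigma t\to A$ is invertible.

> **Theorem A.**
>
> 1. If $\tau$ exhibits $d$ as an absolute left Kan extension of $\dot u$ along $\Sigma$, then
> $$\Phi:\mathrm{Ext}(\mathbb K)(X,X')\to\mathbb K^{[2]}(\Phi X,\Phi X')$$
> is an equivalence of ∞-categories for every $X'$. For $\mathbb K=\mathbf{Cat}$ or $\mathbf{Cat}_\infty$, the converse holds.
> 2. $\Phi$ restricts to an equivalence between the full sub-(∞,2)-category of extension structures with variables and the full sub-(∞,2)-category of $\mathbb K^{[2]}$ on the term adjunctions. Its inverse sends $(\Sigma,u)$ to $(u,u\varepsilon)$.
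> 3. If the arrow $\chi$ of $B_U$ has a good lift $\varepsilon:K\to1_U$, then $X$ has variables, with $\Sigma\Delta\simeq K$ and counit $\varepsilon$.

The hypothesis of (3) asks only that each type can be weakened along its own projection, with a pullback square as the result.

### The fibred case

The following are the definitions used in [CE], read in $\mathbb K$.

A **comprehension object** is an extension structure in which $u$ is a fibration and every cartesian arrow is good. Let $\mathrm{Comp}(\mathbb K)\subseteq\mathrm{Ext}(\mathbb K)$ have these objects, the morphisms for which $H$ preserves cartesian arrows, and all higher cells. Such a morphism is *pseudo* if $\zeta$ is invertible.

A **gcwf** is a pair $(\Sigma,u)$ in which $u$ and $\dot u$ are fibrations, $\Sigma$ preserves cartesian arrows, and $\Sigma$ has a right adjoint with cartesian unit and counit. Let $\mathrm{GCwF}(\mathbb K)\subseteq\mathbb K^{[2]}$ have these objects, the morphisms $(C,H,\dot H)$ for which $H$ and $\dot H$ preserve cartesian arrows, and all higher cells. Such a morphism is *pseudo* if the mate $\mu:\dot H\Delta\Rightarrow\Delta'H$ is invertible.

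A copointed endomorphism $\varepsilon:K\Rightarrow1_U$ satisfies **Jacobs's conditions** if $\varepsilon$ is cartesian and $u$ sends its naturality square at each cartesian arrow to a pullback.

> **Theorem B.** Let $T\xrightarrow{\Sigma}U\xrightarrow{u}B$ be such that $u$ is a fibration. The following are equivalent.
>
> - **(a)** It is equivalent to $\Phi X$ for a comprehension object $X$.
> - **(b)** It is a gcwf.
> - **(c)** $\dot u$ is a fibration, and $\Sigma$ preserves cartesian arrows, has a right adjoint, and restricts to a left fibration between the fibres over each $\Gamma\in B_Z$.
> - **(d)** $\Sigma$ has a right adjoint $\Delta$, each $\Sigma_Z$ is comonadic, and $(\Sigma\Delta,\varepsilon)$ satisfies Jacobs's conditions.
>
> Moreover, $\Phi$ gives an equivalence of (∞,2)-categories
> $$\mathrm{Comp}(\mathbb K)\simeq\mathrm{GCwF}(\mathbb K).$$
> It restricts to the pseudo morphisms. It also remains an equivalence if the requirement that morphisms preserve cartesian arrows is dropped on both sides.

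Condition (c) is the non-split, higher form of the presentation in [ALBM]. Condition (d) describes weakening-and-contraction comonads through their coalgebras.

> **Theorem C.** Let $u:U\to B$ be a cartesian fibration of ∞-categories, and let $\varepsilon:K\Rightarrow1_U$ satisfy Jacobs's conditions. The space of homotopy coherent comonad structures extending $(K,\varepsilon)$ is contractible. The ∞-category of coherent coalgebras is the ∞-category of terms of $(u,u\varepsilon)$.

## 3. Full faithfulness

Let $L:P\to U$, $a:P\to B$ and $\beta:a\Rightarrow dL$. Recall that $\beta$ is an *absolute left Kan extension* if
$$\beta^*:\mathrm{Nat}(Fd,G)\to\mathrm{Nat}(Fa,GL),\qquad \zeta\mapsto\zeta L\circ F\beta$$
is an equivalence for all $F:B\to Y$ and $G:U\to Y$. The next lemma is standard.

**Lemma 1.** *If $L\dashv R$ with counit $\varepsilon$, then $\beta$ is an absolute left Kan extension if and only if $\beta^\flat=d\varepsilon\circ\beta R:aR\Rightarrow d$ is invertible.*

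*Proof.* The adjunction gives an equivalence $\mathrm{Nat}(Fa,GL)\simeq\mathrm{Nat}(FaR,G)$, namely $\gamma\mapsto G\varepsilon\circ\gamma R$. By interchange, its composite with $\beta^*$ is precomposition with $F\beta^\flat$. This proves sufficiency. For necessity, take $F=1_B$ and apply the Yoneda lemma in $\mathbb K(U,B)$. ∎

Let $r=(d,1_U,\mathrm{id}_d):U\to M$. By (1), $q$ induces equivalences
$$M(n,rA)\simeq U(qn,A).\tag{2}$$
So $q\dashv r$, and $\lambda^\flat\simeq\mathrm{id}_d$. Hence $\lambda$ is always an absolute left Kan extension.

Fix extension structures $X,X'$ and a morphism $(C,H):u\to u'$ in $\mathbb K^{[1]}$. Consider the commutative diagram
$$\begin{array}{ccccc}
\mathrm{Nat}(Cd,d'H)&\xrightarrow{\lambda^*}&\mathrm{Nat}(Cp,d'Hq)&\xrightarrow{j^*}&\mathrm{Nat}(C\dot u,d'H\Sigma)\\
\downarrow&&\downarrow&&\downarrow\\
\mathrm{Nat}(Cd,u'H)&\xrightarrow{\lambda^*}&\mathrm{Nat}(Cp,u'Hq)&\xrightarrow{j^*}&\mathrm{Nat}(C\dot u,u'H\Sigma).
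\end{array}\tag{3}$$
The vertical maps compose with $\chi'$, and both horizontal composites are $\tau^*$. Let $F_1\to F_2\to F_3$ be the fibres of the three columns over $C\chi$ and its images.

**Lemma 2.** *The space of morphisms $X\to X'$ over $(C,H)$ is $F_2$, and $F_1\to F_2$ is an equivalence. The space of morphisms $\Phi X\to\Phi X'$ over $(C,H)$ is $F_3$, and $\Phi$ induces the map $F_2\to F_3$.*

*Proof.* A morphism $X\to X'$ over $(C,H)$ is, by definition, a lift of the composite
$$k:M\to B\downarrow u\to B'\downarrow u'$$
through $m'$. The map $m'$ lies over $B'\times U'$, and $k$ classifies $\lambda^*(C\chi)$. So the universal property of comma objects identifies the space of lifts with $F_2$. Both maps $\lambda^*$ are equivalences, so $F_1\simeq F_2$.

A morphism $\Phi X\to\Phi X'$ over $(C,H)$ is a lift of $H\Sigma$ through $\Sigma'$. Since $\Sigma'$ is the pullback of $m'$ along $i'$, this is a lift of $i'H\Sigma\simeq kj$ through $m'$. These lifts form $F_3$. By construction, $\Phi$ restricts a lift along $j$. ∎

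Thus morphisms of $\mathrm{Ext}(\mathbb K)$ are the triples $(C,H,\zeta)$ described in §2. Such a triple acts on $M$ by $(\Gamma,A,s)\mapsto(C\Gamma,HA,\zeta_A\circ Cs)$, so composition is the usual pasting.

Powers commute with comma objects and pullbacks. Hence $\mathrm{Ext}(\mathbb K)$ has powers $X'^{[1]}$, computed componentwise, and $\Phi$ preserves them. A 2-cell is a morphism into $X'^{[1]}$. In $\mathbf{Cat}$ this is a 2-cell $(\psi,\phi)$ of $\mathbf{Cat}^{[1]}$ with $d'\phi\circ\zeta_1=\zeta_2\circ\psi d$, as in [CE].

**Proof of Theorem A(1).** Suppose $\tau$ is an absolute left Kan extension. Then both maps $j^*$ in (3) are equivalences, by two-out-of-three. So $F_2\simeq F_3$ for every $(C,H)$, and $\Phi$ is an equivalence on spaces of morphisms out of $X$.

Apply this to the targets $X'$ and $X'^{[1]}$. The functor between hom ∞-categories is then an equivalence on spaces of objects and on spaces of arrows. Hence it is an equivalence.

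For the converse, let $\mathbb K$ be $\mathbf{Cat}$ or $\mathbf{Cat}_\infty$, and let $F:B\to Y$ and $G:U\to Y$ be given. Choose a fully faithful $y:Y\to B'$ such that $B'$ has binary products. Put
$$C=yF,\qquad H=1_U,\qquad u'=Cu,\qquad d'=yG\times u',$$
and let $\chi'$ be the second projection. Then $F_1\to F_3$ is $\tau^*:\mathrm{Nat}(Fd,G)\to\mathrm{Nat}(F\dot u,G\Sigma)$. It is an equivalence by the hypothesis and Lemma 2. ∎

## 4. The essential image

Let $(\Sigma,u)$ be any composable pair with $\Sigma\dashv\Delta$. Put $d=\dot u\Delta$ and $\chi=u\varepsilon$, and let $S$ be the object of terms of $(u,\chi)$. By the triangle identity,
$$t\longmapsto(\dot ut,\ \Sigma t,\ \dot u\eta_t)$$
defines a 1-cell $c:T\to S$ over $U$.

**Lemma 3.** *The 1-cell $c$ is fully faithful at every stage if and only if (U) holds. It is essentially surjective at every stage if and only if (I) holds.*

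*Proof.* The composite $T\to S\to B\downarrow d$ factors as $T\to T\downarrow\Delta\to B\downarrow d$. The first map is $t\mapsto(t,\Sigma t,\eta_t)$, and the second applies $\dot u$. On mapping spaces this gives
$$T(t,t')\to T(t,t')\times_{T(t,\Delta\Sigma t')}U(\Sigma t,\Sigma t')\to B(\dot ut,\dot ut')\times_{B(\dot ut,\dot u\Delta\Sigma t')}U(\Sigma t,\Sigma t').$$
The map $U(\Sigma t,\Sigma t')\to T(t,\Delta\Sigma t')$ used here is transposition, which is an equivalence. So the composite is identified with the canonical map
$$T(t,t')\to B(\dot ut,\dot ut')\times_{B(\dot ut,\dot u\Delta\Sigma t')}T(t,\Delta\Sigma t').$$
This is an equivalence for all $t$ exactly when $\eta_{t'}$ is cartesian at that stage.

Now let $(\Gamma,A,s)$ be a term. An equivalence $c(t)\simeq(\Gamma,A,s)$ consists of an equivalence $f:\Sigma t\to A$ and an identification of $\dot u(\Delta f\circ\eta_t)$ with $s$ over $\dot u\Delta A$. Since $\Delta f\circ\eta_t$ is the arrow with transpose $f$, such data exist exactly when $s$ has a lift as in (I). ∎

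**Proof of Theorem A(2).** Suppose $X$ has variables. Then $\kappa=\tau^\flat$ is invertible, so Lemma 1 and A(1) give full faithfulness.

Next we show that $\Phi X$ is a term adjunction. Interchange and the triangle identity give
$$\chi\circ\kappa\simeq u\varepsilon\circ(\chi\Sigma\circ\tau)\Delta\simeq u\varepsilon,\qquad
\kappa\Sigma\circ\dot u\eta\simeq d(\varepsilon\Sigma\circ\Sigma\eta)\circ\tau\simeq\tau .$$
By the first identity, $\kappa$ is an equivalence $(u,u\varepsilon)\simeq X$, so it identifies $S$ with $T$. By the second, this identification turns $c$ into the identity. So $c$ is an equivalence, and Lemma 3 gives (U) and (I).

Conversely, let $(\Sigma,u)$ be a term adjunction. By Lemma 3, $c$ is an equivalence $(\Sigma,u)\simeq\Phi(u,u\varepsilon)$. Under it, $\tau$ corresponds to $\dot u\eta$. Hence $\kappa$ corresponds to $\dot u(\Delta\varepsilon\circ\eta\Delta)\simeq\mathrm{id}$, and $(u,u\varepsilon)$ has variables. ∎

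We record how $\zeta$ is recovered. Let $(C,H,\zeta)$ be a morphism between structures with variables, with image $(C,H,\dot H)$. Lemma 2 gives $\tau'\dot H\simeq\zeta\Sigma\circ C\tau$. The mate $\mu$ satisfies $\varepsilon'H\circ\Sigma'\mu\simeq H\varepsilon$. Therefore
$$\kappa'H\circ\dot u'\mu\ \simeq\ d'(\varepsilon'H\circ\Sigma'\mu)\circ\tau'\dot H\Delta\ \simeq\ d'H\varepsilon\circ\zeta\Sigma\Delta\circ C\tau\Delta\ \simeq\ \zeta\circ C\kappa .\tag{4}$$
So, up to the equivalences $\kappa$ and $\kappa'$, the 2-cell $\zeta$ is $\dot u'\mu$.

**Lemma 4.** *Let $X$ be an extension structure, $t$ a term, and $g:n'\to n$ an arrow of $M_Z$ such that $qg$ is good. Then the canonical map*
$$M(t,n')\to B(pt,pn')\times_{B(pt,pn)}M(t,n)$$
*is an equivalence.*

*Proof.* Write $t=(\Gamma,E,e)$ and $qg=f:A'\to A$. Consider
$$\begin{array}{ccccc}
U(E,A')&\to&B(\Gamma,dA')&\to&B(\Gamma,uA')\\
\downarrow&&\downarrow&&\downarrow\\
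U(E,A)&\to&B(\Gamma,dA)&\to&B(\Gamma,uA).
\end{array}$$
The rows send $h$ to $dh\circ e$ and then compose with $\chi$. Their composites are naturally $h\mapsto uh\circ\chi_Ee$, and $\chi_Ee$ is invertible. So the outer rectangle is a pullback because $f$ is cartesian. The right square is a pullback because $f$ is good. Hence the left square is a pullback.

Formula (1) is natural in its second variable, so
$$M(t,n')\simeq B(\Gamma,pn')\times_{B(\Gamma,dA)}U(E,A)\simeq B(\Gamma,pn')\times_{B(\Gamma,pn)}M(t,n).\qquad∎$$

**Proof of Theorem A(3).** We may assume $d=uK$ and $\chi=u\varepsilon$. Since $\varepsilon$ is good, $dK$ is the pullback $d\times_ud$, with projections $\chi K$ and $d\varepsilon$. Let $\delta:d\to dK$ be the diagonal.

Since $\chi K\circ\delta\simeq\mathrm{id}$, the triple $(d,K,\delta)$ is a term at stage $U$. It defines $\Delta:U\to T$ with $\Sigma\Delta\simeq K$. Since $d\varepsilon\circ\delta\simeq\mathrm{id}$, the pair $(\mathrm{id}_d,\varepsilon)$ defines an arrow $j\Delta\to r$ in $M_U$. Lemma 4 and (2) now give
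$$T(t,\Delta A)\simeq M(jt,rA)\simeq U(\Sigma t,A),$$
and the composite is $g\mapsto\varepsilon_A\circ\Sigma g$. Thus $\Sigma\dashv\Delta$ with counit $\varepsilon$. Finally, $\kappa=d\varepsilon\circ\delta\simeq\mathrm{id}$. ∎

## 5. Proof of Theorem B

We use the dual Barr–Beck–Lurie theorem [HA, Theorem 4.7.3.5]. A left adjoint $\Sigma$ between ∞-categories is comonadic if and only if it is conservative and every $\Sigma$-split cosimplicial object has a limit preserved by $\Sigma$. In that case every object is the limit of a $\Sigma$-split cosimplicial object whose terms lie in the image of the right adjoint, namely its cobar resolution [HA, §§4.7.2–4.7.3].

The following consequence is standard.

**Lemma 5.** *Let $\Sigma_k:T_k\to V$, for $k=1,2$, be comonadic with right adjoints $\Delta_k$. Let $\Theta:T_1\to T_2$ be a functor over $V$ whose mate $\Theta\Delta_1\Rightarrow\Delta_2$ is invertible. Then $\Theta$ is an equivalence.*

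*Proof.* The functor $\Theta$ preserves limits of $\Sigma_1$-split cosimplicial objects, because both $\Sigma_k$ preserve the relevant limits and $\Sigma_2$ is conservative. By the mate condition, $T_1(x,y)\to T_2(\Theta x,\Theta y)$ is an equivalence when $y$ is in the image of $\Delta_1$. Passing to limits of cobar resolutions shows that $\Theta$ is fully faithful. The cobar resolution of an object of $T_2$ therefore lifts to a $\Sigma_1$-split cosimplicial object of $T_1$. Its limit is a preimage of that object. ∎

### (a) ⇒ (b)

Let $X$ be a comprehension object. A cartesian lift of $\chi$ is good, so $X$ has variables and the counit is cartesian, by A(3). The unit is cartesian by A(2).

Let $t=(\Gamma,A,s)$ be a term, and identify $\Gamma$ with $uA$ so that $\chi_As\simeq\mathrm{id}$. Given $\sigma:\Gamma'\to\Gamma$, take a cartesian lift $f:A'\to A$. Since $f$ is good, there is $s':\Gamma'\to dA'$ with $\chi_{A'}s'\simeq\mathrm{id}$ and $df\circ s'\simeq s\sigma$. Then
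$$(\sigma,f):(\Gamma',A',s')\to t$$
is an arrow of terms over $\sigma$. It is $\dot u$-cartesian by Lemma 4. So $\dot u$ is a fibration. Every $\dot u$-cartesian arrow is equivalent to one of these lifts, so $\Sigma$ preserves cartesian arrows.

### (b) ⇒ (a)

First, $\Sigma$ is conservative. If $\Sigma g$ is invertible, then $\eta\circ g\simeq\Delta\Sigma g\circ\eta$ is cartesian. So $g$ is cartesian over an equivalence, and hence invertible. It follows that **$\Sigma$ reflects cartesian arrows**.

If $f$ is cartesian, then so is $\Sigma\Delta f$, because $\varepsilon\circ\Sigma\Delta f\simeq f\circ\varepsilon$. Hence $\Delta f$ is cartesian.

Condition (U) holds by assumption. For (I), take a cartesian lift $g:t\to\Delta A$ of $s$. Its transpose $\varepsilon_A\circ\Sigma g$ is cartesian over the equivalence $u\varepsilon_A\circ s$, so it is invertible. By Lemma 3, $c$ is an equivalence $(\Sigma,u)\simeq\Phi(u,u\varepsilon)$ over $U$.

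It remains to show that each cartesian $f:A'\to A$ is good for $\chi=u\varepsilon$. Fix $h:\Gamma\to dA=\dot u\Delta A$, and lift it to $g:t\to\Delta A$. Consider
$$\begin{array}{ccccc}
T(t,\Delta A')&\to&B(\Gamma,dA')&\to&B(\Gamma,uA')\\
\downarrow&&\downarrow&&\downarrow\\
T(t,\Delta A)&\to&B(\Gamma,dA)&\to&B(\Gamma,uA).
\end{array}$$
The left square is a pullback because $\Delta f$ is cartesian. After transposition, the outer rectangle is the pullback expressing that $f$ is cartesian. Compare the fibres of the vertical maps over $g$, $h$ and $\chi_Ah$. By two-out-of-three, the right square induces an equivalence on the fibres over $h$ and $\chi_Ah$. Since $h$, $\Gamma$ and the stage were arbitrary, $f$ is good.

### (a) ⇒ (c)

In view of (b), only the left-fibration condition remains. Fix a stage and an element $\Gamma$ of $B$. The functor induced by $\Sigma$ on fibres over $\Gamma$ is a pullback of $\Gamma\downarrow d\to\Gamma\downarrow u$. The latter is a map between left fibrations over $U_Z$, so it is a left fibration.

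### (c) ⇒ (b)

Factor $\varepsilon_A\simeq fv$ with $v$ vertical and $f$ cartesian. By the left-fibration condition, $v$ lifts to $w:\Delta A\to t$. Let $g:t\to\Delta A$ have transpose $f$.

The transpose of $gw$ is $fv\simeq\varepsilon_A$, so $gw\simeq\mathrm{id}$. Hence $\Sigma g\circ v\simeq\mathrm{id}$, and in particular $u\Sigma g$ is invertible. Also $f\circ v\circ\Sigma g\simeq f$. So $v\circ\Sigma g$ is cartesian over an equivalence, and hence invertible. Thus $v$ has a left and a right inverse, and $\varepsilon_A$ is cartesian.

An arrow inverted by $\Sigma$ lies, up to equivalence, in a fibre. Left fibrations are conservative, so $\Sigma$ is conservative and reflects cartesian arrows. The arrow $\Sigma\eta$ is cartesian, being a section of $\varepsilon\Sigma$. Hence $\eta$ is cartesian.

### (a) ⇒ (d)

By A(3), the counit is a cartesian lift of $\chi$, so Jacobs's conditions hold. Since (b) holds, $\Sigma$ is conservative, as shown above.

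Fix a stage, and let $(\Gamma^\bullet,A^\bullet,s^\bullet)$ be a cosimplicial term with $A^\bullet$ split. The limit $A$ of $A^\bullet$ is preserved by every functor, in particular by $u$ and $d$. Since $\Gamma^\bullet\simeq uA^\bullet$, the limit of $\Gamma^\bullet$ exists. By (1), the triple
$$(\lim\Gamma^\bullet,\ A,\ \lim s^\bullet)$$
is a limit in $M_Z$. It is a term, because $\chi_A\circ\lim s^\bullet$ is a limit of equivalences. So it is a limit in $T_Z$ preserved by $\Sigma_Z$, and $\Sigma_Z$ is comonadic.

### (d) ⇒ (b)

Fix a stage and omit it from the notation. Put $K=\Sigma\Delta$. Let $V\subseteq U^{[1]}$ be the full subcategory of cartesian arrows. For $f\in V$, cancellation gives $Kf\in V$. The naturality square $\varepsilon_f:Kf\to f$ is a pullback in $U$, since it has two parallel cartesian sides and lies over a pullback.

Define
$$T_1=\{g\in T^{[1]}:\Sigma g\in V\},\qquad T_2=T\times_{U}V,$$
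where $T_1$ is a full subcategory and $V\to U$ is the codomain functor. Let $\Sigma_k:T_k\to V$ be the evident functors, and put $\Theta(g)=(\operatorname{cod}g,\Sigma g)$. We check the hypotheses of Lemma 5.

*Right adjoints.* Since $K$ preserves $V$, the functor $\Sigma_1$ has right adjoint $f\mapsto\Delta f$, with counit $\varepsilon_f$. Let $f:A'\to A$ be in $V$ and let $(t,h)\in T_2$. Because $\varepsilon_f$ is a pullback square,
$$\begin{aligned}
T_2\big((t,h),(\Delta A,Kf)\big)&\simeq T(t,\Delta A)\times_{U(\Sigma t,KA)}V(h,Kf)\\
&\simeq T(t,\Delta A)\times_{U(\Sigma t,A)}V(h,f)\ \simeq\ V(h,f).
\end{aligned}$$
So $\Sigma_2$ has right adjoint $f\mapsto\Theta(\Delta f)$, with the same counit. Thus the mate of $\Theta$ is invertible.

*Comonadicity.* Both $\Sigma_k$ are conservative because $\Sigma$ is. Take a $\Sigma_k$-split cosimplicial object. Its components in $T$ are $\Sigma$-split, so they have limits preserved by $\Sigma$. Its image in $V$ has a limit preserved by every functor. Hence the componentwise limit lies in $T_k$, is a limit there, and is preserved by $\Sigma_k$.

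So $\Theta$ is an equivalence. Essential surjectivity says that every cartesian arrow $A'\to\Sigma t$ lifts to some $g:t'\to t$. For any $g:t'\to t$ in $T_1$, full faithfulness on maps $\mathrm{id}_x\to g$ gives
$$T(x,t')\simeq T(x,t)\times_{U(\Sigma x,\Sigma t)}U(\Sigma x,\Sigma t').$$
Since $\Sigma g$ is $u$-cartesian, pasting pullbacks shows that $g$ is $\dot u$-cartesian.

This holds at every stage. So $\dot u$ is a fibration, and $\Sigma$ preserves and reflects cartesian arrows. As before, $\Sigma\eta$ is cartesian, and hence so is $\eta$.

### Morphisms

Comprehension objects have variables. By A(2) and (a) ⇔ (b), $\Phi$ is an equivalence between the full sub-(∞,2)-categories on comprehension objects and on gcwfs. This is the last assertion of the theorem.

Suppose $H$ preserves cartesian arrows. Then so does $\dot H$, because $\Sigma'\dot H\simeq H\Sigma$ and $\Sigma'$ reflects them. Hence the equivalence restricts to $\mathrm{Comp}(\mathbb K)\simeq\mathrm{GCwF}(\mathbb K)$.

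For such a morphism, the identity $\varepsilon'H\circ\Sigma'\mu\simeq H\varepsilon$ shows that $\Sigma'\mu$ is cartesian, and hence so is $\mu$. So $\mu$ is invertible if and only if $\dot u'\mu$ is. By (4), this holds if and only if $\zeta$ is invertible. ∎

## 6. Proof of Theorem C

A homotopy coherent comonad on $U$ is a coassociative coalgebra in $\mathrm{Fun}(U,U)$. We use the following known theorem: $K\mapsto(U^K\to U)$ is an equivalence from the space of such comonads to the space of comonadic functors into $U$, and the counit of the resulting adjunction is that of $K$. This is the dual of the comparison in [HA, §4.7.3] and [Hei]; see also [Hau, §1].

Consider four spaces:

- $\mathcal W$, the coherent comonads on $U$ satisfying Jacobs's conditions;
- $\mathcal P$, the copointed endofunctors satisfying them;
- $\mathcal C$, the objects $\chi$ of $\mathrm{Fun}(U,B)_{/u}$ for which $(u,\chi)$ is a comprehension object;
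- $\mathcal G$, the functors $\Sigma$ into $U$ for which $(\Sigma,u)$ is a gcwf.

There are maps
$$\mathcal W\xrightarrow{\text{forget}}\mathcal P\xrightarrow{\ \varepsilon\mapsto u\varepsilon\ }\mathcal C\xrightarrow{\ \Phi\ }\mathcal G .$$

The second map is an equivalence. Indeed, $\mathrm{Fun}(U,u)$ is a cartesian fibration with pointwise cartesian arrows [HTT, Proposition 3.1.2.1], so the cartesian lifts of each $\chi$ at $1_U$ form a contractible space.

The third map is fully faithful by Lemma 2 and A(1), taking $(C,H)$ to be the identity. It is essentially surjective by the proof of (b) ⇒ (a).

For $K\in\mathcal W$, the forgetful functor $\Sigma:U^K\to U$ carries the coaction $\Sigma\eta:\Sigma\Rightarrow K\Sigma$, naturally in $K$. Applying $u$ gives a functor $U^K\to B\downarrow uK$ over $U$, again naturally in $K$. This is the comparison $c$ of §4. By (d) ⇒ (b) and the proof of (b) ⇒ (a), it is an equivalence onto the terms of $(u,u\varepsilon)$. This proves the assertion about coalgebras.

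It also identifies the composite $\mathcal W\to\mathcal G$ with $K\mapsto U^K$. That map is an equivalence, by the quoted theorem and (b) ⇔ (d). By two-out-of-three, $\mathcal W\to\mathcal P$ is an equivalence, so its fibres are contractible. ∎

## 7. The classical case, and examples

### Recovering the theorem of Coraglia and Emmenegger

Take $\mathbb K=\mathbf{Cat}$. Up to equivalence, $u$ and $\Sigma$ may be replaced by isofibrations, and our fibrations are then Grothendieck fibrations.

Since $u'$ lifts isomorphisms, $H$ may be replaced by an isomorphic functor with $u'H=Cu$. Since $\dot u'$ lifts isomorphisms, $\dot H$ may then be replaced so that $\dot u'\dot H=C\dot u$ and the isomorphism $\Sigma'\dot H\cong H\Sigma$ is vertical. The 2-cells between such morphisms are those of [CE].

So $\mathrm{Comp}(\mathbf{Cat})$ and $\mathrm{GCwF}(\mathbf{Cat})$ are biequivalent to their 2-categories $\mathbf{CompCat}$ and $\mathbf{GCwF}^{\cong}$. Theorem B gives their biequivalence and its pseudo version. By (4), the inverse of $\Phi$ acts as their functor does.

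Here the isomorphism in a loose morphism is vertical, as stipulated in the introduction of [CE]. Their formal definition does not repeat this condition, but it is needed. Let $T=U=B$ be the group $\mathbb Z/2$, with all functors identities. Without verticality, the two automorphisms of the identity functor give non-isomorphic loose endomorphisms. Both induce the identity of the associated comprehension category.

### The extensions are proper

1. **A higher example.** Let $B$ be the ∞-category of spaces, and let the types over $\Gamma$ be the functors $A$ from $\Gamma$ to spectra. Let $\Gamma.A\to\Gamma$ be the map with fibres $\Omega^\infty A_\gamma$. This construction commutes with pullback, so it is a comprehension object in $\mathbf{Cat}_\infty$. Its fibres of types are in general neither ordinary categories nor ∞-groupoids, so it is covered by neither [CE] nor [NU].

2. **A structure with variables that is not a comprehension category.** Let $U\subseteq\mathbf{Top}^{[1]}$ be the full subcategory of quotient maps, with $u=\operatorname{cod}$ and $d=\operatorname{dom}$. A kernel-pair projection is a split epimorphism, hence a quotient map. Kernel pairs therefore give a good lift of $\chi$, and Theorem A applies. This is not a comprehension category, because quotient maps are not stable under pullback.

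3. **Morphisms that do not preserve substitution.** Any functor $C$ between categories with pullbacks gives a lax morphism $(C,C^{[1]},\mathrm{id})$ between their codomain comprehension categories. Theorem B covers all of these. They are morphisms in the sense of [CE] only when $C$ preserves pullbacks.

4. **The condition on $\kappa$ cannot be dropped.** Let $U=1$ and $B=\mathbf{Ab}$, and let $\chi$ be the map $G\to0$. There is exactly one term up to unique isomorphism, so $\Sigma$ is an equivalence and $\Phi X$ does not depend on $G$. The structure has variables exactly when $G=0$.
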